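# On Unbalanced Optimal Transport: A Short Proof of the Sinkhorn Complexity Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pham, Le, Ho, Pham and Bui that the Sinkhorn algorithm finds an $\varepsilon$-approximate solution to the Unbalanced Optimal Transport (UOT) problem in $\widetilde{\mathcal O}(n^2/\varepsilon)$ operations. The algorithm, hypotheses and constants are unchanged. The proof has two steps: the gradient of the entropic objective decays geometrically along the iterates, and any plan at which this gradient is small is nearly optimal for the unregularized problem. The optimum of the regularized problem is never used, and no bound on the mass of the iterates is needed. The argument also gives a smaller iteration count and a computable stopping rule.

## 1. Introduction

The Optimal Transport (OT) problem asks for the cheapest way to move one probability distribution onto another. Unbalanced Optimal Transport (UOT) replaces the marginal constraints by penalties, so that measures of different masses can be compared (Liero et al., 2018). Both problems are commonly solved by adding an entropy term and running the Sinkhorn algorithm (Cuturi, 2013; Chizat et al., 2018). For OT between measures with $n$ components, this reaches accuracy $\varepsilon$ in $\widetilde{\mathcal O}(n^2/\varepsilon^2)$ operations (Altschuler et al., 2017; Dvurechensky et al., 2018).

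For UOT with Kullback–Leibler (KL) penalties, Pham et al. (2020) obtained the bound $\widetilde{\mathcal O}(n^2/\varepsilon)$. Their proof, the only earlier one of this statement that we know, passes through the optimum of the regularized problem. It bounds the optimal dual variables and proves convergence to them, bounds the mass of the regularized optimum, and transfers that bound to the iterates. It then estimates the regularized objective gap through an auxiliary problem with a modified marginal. Altogether it uses six lemmas, a corollary and a separate convergence theorem.

Le et al. (2021) follow the same decomposition for robust transport, and Fukunaga and Kasai (2022) give another analysis of the variant in which only one marginal is relaxed. Nguyen et al. (2023) treat UOT by quadratic regularization and a gradient method. Recently, Houry et al. (2026, Lemma 10) bounded the regularized objective gap of the unbalanced Sinkhorn iterates through a Bregman divergence at the regularized optimum.

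**Our Contribution.** We prove the theorem of Pham et al. from two elementary lemmas about the gradient of the entropic objective. Lemma 1 shows that this gradient decays geometrically, because each Sinkhorn step cancels one of its two parts and passes only a fraction of that part to the other. Lemma 2 compares a plan with small gradient directly with an unregularized optimum. If the plan has more mass than the optimum, a scaling identity gives the result. If it has less, convexity does. This dichotomy replaces the mass estimates for the iterates and the regularized optimum, and it is the main new step. The dual convergence theorem of Pham et al. is no longer needed, but it follows from Lemma 1 in a few lines, with the same constant.

Several ingredients are borrowed, and each is proved where it is used. The contraction factor $\tau/(\tau+\eta)$ is known from Chizat et al. (2018) and Séjourné et al. (2019). Differentiating the objective along a ray is the idea of Lemma 4 of Pham et al. (2020); we apply it to a non-optimal plan as well. Measuring progress by marginal residuals is standard for balanced OT (Altschuler et al., 2017).

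**Organization.** Section 2 sets up the problem. Section 3 states and proves the results, and Section 4 comments on the argument.

**Notation.** Throughout, $n\ge2$. The norm $\|\cdot\|_\infty$ is the largest absolute entry of a vector or matrix, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, and $\mathbf 1$ is the all-ones vector. Logarithms are natural and act entrywise, with $0\log0=0$. The *mass* of a matrix is the sum of its entries. The notation $\widetilde{\mathcal O}$ hides logarithmic factors.

## 2. Unbalanced Optimal Transport with Entropic Regularization

Let $\mathbf a,\mathbf b\in\mathbb R^n$ have positive entries, let $C$ be an $n\times n$ cost matrix with nonnegative entries, and let $\tau>0$. The UOT problem is to minimize, over nonnegative $n\times n$ matrices $X$,
$$
f(X)=\langle C,X\rangle+\tau\,\mathbf{KL}(X\mathbf 1\,\|\,\mathbf a)+\tau\,\mathbf{KL}(X^\top\mathbf 1\,\|\,\mathbf b),
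$$
where $\mathbf{KL}(s\|t)=\sum_i\big(s_i\log(s_i/t_i)-s_i+t_i\big)$. The function $f$ is nonnegative, convex and continuous, and it tends to infinity with the mass of $X$. We fix a minimizer $\widehat X$.

**Definition 1.** A nonnegative matrix $X$ is an *$\varepsilon$-approximation* if $f(X)\le f(\widehat X)+\varepsilon$.

For $\eta>0$, the entropic objective is
$$
g(X)=f(X)+\eta\sum_{i,j}X_{ij}(\log X_{ij}-1).
$$
At a matrix $X$ with positive entries, row sums $r$ and column sums $c$,
$$
\nabla f(X)_{ij}=C_{ij}+\tau\log\frac{r_i}{\mathbf a_i}+\tau\log\frac{c_j}{\mathbf b_j},
\qquad
\nabla g(X)=\nabla f(X)+\eta\log X. \tag{1}
$$
To vectors $u,v\in\mathbb R^n$ we associate the plan $B(u,v)_{ij}=e^{(u_i+v_j-C_{ij})/\eta}$ and the dual objective
$$
h(u,v)=\eta\sum_{i,j}B(u,v)_{ij}+\tau\langle e^{-u/\tau},\mathbf a\rangle+\tau\langle e^{-v/\tau},\mathbf b\rangle .
$$
The function $h$ appears only in Theorem 1, and no duality theorem is used.

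## 3. Complexity Analysis

### 3.1. Notations and Assumptions

We make no assumptions beyond those of Section 2. Let $\alpha=\sum_i\mathbf a_i$, $\beta=\sum_j\mathbf b_j$, and
$$
m=\frac{\alpha+\beta}{2},\qquad \theta=\frac{\tau}{\tau+\eta}.
$$

**List of Quantities.** For an accuracy $\varepsilon>0$, the constants of Pham et al. (2020) are
$$
\begin{aligned}
R&=\max\{\|\log\mathbf a\|_\infty,\|\log\mathbf b\|_\infty\}+\max\Big\{\log n,\ \frac{\|C\|_\infty}{\eta}-\log n\Big\},\\
S&=m+\frac12+\frac1{4\log n},\\
T&=m(\log m+2\log n-1)+\log n+\frac52,\\
U&=\max\Big\{S+T,\ 2\varepsilon,\ \frac{4\varepsilon\log n}{\tau},\ \frac{4\varepsilon(\alpha+\beta)\log n}{\tau}\Big\}.
\end{aligned}
$$
Our proof produces the constant
$$
V=1+2m\log n+\max\{0,m\log m\}.
$$
Since $m\log m\ge-1$,
$$
V\le 2+2m\log n+m\log m\le S+T\le U. \tag{2}
$$

### 3.2. Sinkhorn Algorithm

**Algorithm 1.** Start from $u^0=v^0=0$. For $k=0,1,2,\dots$, let $X^k=B(u^k,v^k)$, with row sums $r^k$ and column sums $c^k$, and set
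$$
\begin{aligned}
u^{k+1}&=\theta\big(u^k+\eta\log\mathbf a-\eta\log r^k\big),& v^{k+1}&=v^k &&\text{if $k$ is even},\\
v^{k+1}&=\theta\big(v^k+\eta\log\mathbf b-\eta\log c^k\big),& u^{k+1}&=u^k &&\text{if $k$ is odd}.
\end{aligned}
$$

The next three statements are Theorem 1, Theorem 2 and Corollary 1 of Pham et al. (2020). Theorem 2 is the main result.

**Theorem 1.** *For every $\eta>0$, the function $h$ has a unique minimizer $(u^*,v^*)$, and for all $k\ge0$,*
$$
\max\{\|u^{k+1}-u^*\|_\infty,\ \|v^{k+1}-v^*\|_\infty\}\le\tau R\,\theta^{k}.
$$

**Theorem 2.** *Let $\varepsilon>0$ and $\eta=\varepsilon/U$. Then $X^k$ is an $\varepsilon$-approximation for every*
$$
k\ge K:=1+\Big(\frac{\tau U}{\varepsilon}+1\Big)\Big[\log(8\eta R)+\log\big(\tau(\tau+1)\big)+3\log\frac U\varepsilon\Big].
$$

**Corollary 1.** *Regard $\alpha,\beta,\tau$ as constants, let $0<\varepsilon\le1$, and suppose that $R=\mathcal O(\|C\|_\infty/\eta)$. Then Algorithm 1 finds an $\varepsilon$-approximation in*
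$$
\mathcal O\Big(\frac{\tau(\alpha+\beta)\,n^2\log n}{\varepsilon}\Big[\log(2+\|C\|_\infty)+\log\log n+\log\frac1\varepsilon\Big]\Big)
$$
*arithmetic operations.*

We write $2+\|C\|_\infty$ in place of $\|C\|_\infty$ only to keep the bracket positive.

*Proof of Corollary 1.* Here $U=\mathcal O(\log n)$, so $1/\eta=\mathcal O(\log n/\varepsilon)$. The bracket in $K$ equals $\log(8\tau(\tau+1)R/\eta^2)$, and $R/\eta^2=\mathcal O(\|C\|_\infty\log^3 n/\varepsilon^3)$. Multiplying $\lceil K\rceil$ by the cost $\mathcal O(n^2)$ of one step gives the claim. $\square$

### 3.3. Decay of the Gradient and Proof of Theorem 1

Define the row and column residuals, and their total size, by
$$
p^k=u^k+\tau(\log r^k-\log\mathbf a),\qquad
q^k=v^k+\tau(\log c^k-\log\mathbf b),\qquad
\delta_k=\|p^k\|_\infty+\|q^k\|_\infty .
$$
Since $\eta\log X^k_{ij}=u^k_i+v^k_j-C_{ij}$, equation (1) gives $\nabla g(X^k)_{ij}=p^k_i+q^k_j$. Hence
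$$
\|\nabla g(X^k)\|_\infty\le\delta_k. \tag{3}
$$

**Lemma 1.** *For all $k\ge1$, we have $\delta_k\le(1+\theta)\,\tau R\,\theta^{k-1}$.*

*Proof.* For even $k$, the update can be written as
$$
u^{k+1}=u^k-(1-\theta)p^k. \tag{4}
$$
It multiplies row $i$ of the plan by $e^{-\theta p_i^k/\tau}$, because $(1-\theta)/\eta=\theta/\tau$. Thus $p^{k+1}=p^k-(1-\theta)p^k-\theta p^k=0$. Every entry of the plan, and hence every column sum, is multiplied by a factor between $e^{-\theta\|p^k\|_\infty/\tau}$ and $e^{\theta\|p^k\|_\infty/\tau}$. Therefore
$$
p^{k+1}=0,\qquad \|q^{k+1}\|_\infty\le\|q^k\|_\infty+\theta\|p^k\|_\infty. \tag{5}
$$
For odd $k$, the same holds with rows and columns exchanged.

The row and column sums of $X^0$ lie in $[ne^{-\|C\|_\infty/\eta},\,n]$, so $\|p^0\|_\infty,\|q^0\|_\infty\le\tau R$. By (5), $\delta_1\le(1+\theta)\tau R$. At each later step, the residual of the side that is not being updated was set to zero by the previous step. So (5) gives $\delta_{k+1}\le\theta\delta_k$ for $k\ge1$. $\square$

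**Proof of Theorem 1.** By (4) and Lemma 1, step $\ell\ge1$ moves one of $u,v$ by at most $(1-\theta^2)\tau R\,\theta^{\ell-1}$ in $\|\cdot\|_\infty$. Each vector moves only at every second step, so its total movement from iterate $k+1$ onward is at most
$$
(1-\theta^2)\,\tau R\,\big(\theta^k+\theta^{k+2}+\cdots\big)=\tau R\,\theta^k .
$$
The iterates therefore converge to some $(u^*,v^*)$ at the stated rate. By continuity, both residuals vanish at the limit. This says that the row and column sums of $B(u^*,v^*)$ are $\mathbf a_ie^{-u_i^*/\tau}$ and $\mathbf b_je^{-v_j^*/\tau}$, that is, $\nabla h(u^*,v^*)=0$. Since $h$ is strictly convex, the limit is its unique minimizer. $\square$

### 3.4. Proof of Theorem 2

The second lemma concerns an arbitrary positive plan and makes no reference to the algorithm.

**Lemma 2.** *Suppose that $\eta\log n\le\tau$. If $X$ has positive entries and $\|\nabla g(X)\|_\infty\le\eta/2$, then $f(X)-f(\widehat X)\le\eta V$.*

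*Proof.* Let $x$ and $y$ be the masses of $X$ and $\widehat X$, and put $G=\nabla f(X)$. For any nonnegative matrix $Z$ with mass $z$, row sums $r$ and column sums $c$,
$$
\frac{d}{dt}f(tZ)\Big|_{t=1}
=\langle C,Z\rangle+\tau\sum_ir_i\log\frac{r_i}{\mathbf a_i}+\tau\sum_jc_j\log\frac{c_j}{\mathbf b_j}
=f(Z)-2\tau(m-z).
$$
For $Z=\widehat X$ the derivative vanishes, so $f(\widehat X)=2\tau(m-y)$. Since $f\ge0$, this gives $y\le m$. For $Z=X$ the derivative is $\langle G,X\rangle$. Subtracting the two identities,
$$
f(X)-f(\widehat X)=\langle G,X\rangle-2\tau(x-y). \tag{6}
$$

By (1), the hypothesis says that $|G_{ij}+\eta\log X_{ij}|\le\eta/2$. The inequality $\log t\le t-1$ at $t=1/(n^2X_{ij})$ gives $-\log X_{ij}\le2\log n-1+1/(n^2X_{ij})$. Multiplying by $X_{ij}$ and summing, we obtain
$$
\langle G,X\rangle\le\eta\sum_{i,j}X_{ij}\Big(\frac12-\log X_{ij}\Big)\le\eta\Big(1+2x\log n-\frac x2\Big). \tag{7}
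$$

*Case $x\ge y$.* By (6), (7) and $\tau\ge\eta\log n$,
$$
f(X)-f(\widehat X)\le\eta(1+2x\log n)-2\eta(x-y)\log n=\eta(1+2y\log n)\le\eta V.
$$

*Case $x<y$.* Since $X_{ij}\le x$, we have $-G_{ij}\le\eta(\log x+\frac12)$. Together with $\log(x/y)\le x/y-1$, this gives
$$
-\langle G,\widehat X\rangle\le\eta y\Big(\log x+\frac12\Big)\le\eta\Big(y\log y+x-\frac y2\Big).
$$
By convexity of $f$ and (7),
$$
f(X)-f(\widehat X)\le\langle G,X\rangle-\langle G,\widehat X\rangle
\le\eta\Big(1+2x\log n+y\log y-\frac{y-x}{2}\Big).
$$
This is at most $\eta V$, because $x<y\le m$ and $y\log y\le\max\{0,m\log m\}$. $\square$

**Proof of Theorem 2.** The definition of $U$ gives $\eta\le1/2$ and $4\eta\log n\le\tau$. Put
$$
K'=1+\Big(\frac\tau\eta+1\Big)\log\frac{4\tau R}{\eta}.
$$
Then $K'>1$, because $R\ge\log n$ and so $4\tau R/\eta\ge16\log^2n>1$. Moreover,
$$
K-K'=\Big(\frac\tau\eta+1\Big)\log\frac{2(\tau+1)}{\eta}\ge\log4>1 .
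$$
So it suffices to treat $k\ge K'$. For such $k$, the inequality $\theta\le e^{-\eta/(\tau+\eta)}$ gives $\theta^{k-1}\le\eta/(4\tau R)$. By (3) and Lemma 1,
$$
\|\nabla g(X^k)\|_\infty\le2\tau R\,\theta^{k-1}\le\eta/2 .
$$
Lemma 2 and (2) now yield $f(X^k)-f(\widehat X)\le\eta V\le\eta U=\varepsilon$. $\square$

**Remark 1.** The proof shows that $K'$ steps suffice. Since $K'<K-1$, it also covers the pseudocode of Pham et al., which stops at the first integer greater than $K-1$. One may also stop as soon as $\delta_k\le\eta/2$. By (3) and Lemma 2, this test certifies that $X^k$ is an $\varepsilon$-approximation, and it costs $\mathcal O(n)$ operations once the marginals of $X^k$ are known.

## 4. Discussion

Theorem 2 rests on Lemmas 1 and 2 alone, and these use only one-variable calculus, the convexity of $f$ and the inequality $\log t\le t-1$. The mass of the iterate needs no separate control because the marginal penalties already charge for it. In (7), an extra unit of mass raises the entropic error by at most $2\eta\log n$, while in (6) it lowers the gap by $2\tau$. The condition $\eta\log n\le\tau$ says that the second effect outweighs the first.

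The two lemmas are independent of each other. In particular, Lemma 2 turns any method that makes $\|\nabla g\|_\infty$ small into a solver for unregularized UOT, for any $\eta\le\min\{\varepsilon/V,\ \tau/\log n\}$. It would be interesting to find a similar certificate for UOT barycenters and for marginal penalties other than KL.
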